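\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\del}{\partial}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\title[Rigidity of subalgebras of the Witt algebra]{A short proof of the rigidity of subalgebras of the Witt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

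\begin{abstract}
Buzaglo proved that the one-sided Witt algebra $\Der(\kk[t])$ controls the derivations of its infinite-dimensional subalgebras, as well as the extensions and isomorphisms of its subalgebras of finite codimension, and that it is the universal completely non-split extension of each of the latter. We give a short, self-contained proof of all these results. They follow from one statement: every derivation from an infinite-dimensional subalgebra of $\Der(\kk(t))$ to $\Der(\kk(t))$ is inner. We obtain this by applying the derivation to a classical Wronskian identity. No grading and no classification of subalgebras is needed, and the same proof covers the full Witt algebra $\Der(\kk[t,t^{-1}])$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over a fixed field $\kk$, which is algebraically closed and has characteristic zero.

A recurring theme in the study of Lie algebras of vector fields is that the bracket determines the underlying geometry. Derivations of these algebras tend to be given by vector fields \cite{Grabowski,Skryabin}, and isomorphisms tend to come from maps of the underlying spaces \cite{Siebert}. Results of this kind usually concern Lie algebras which are modules over a ring of functions. Buzaglo \cite{Buzaglo} showed that on the affine line it is enough for the Lie algebra to be large. Our purpose is to give a short proof of his theorems.

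Put $\del = \frac{d}{dt}$. Let $A$ be $\kk[t]$ or $\kk[t,t^{-1}]$, and let $\W = A\del$. Thus $\W$ is either the \emph{one-sided Witt algebra} $W_{\geq -1}$ or the \emph{Witt algebra} $W$, and we treat the two together. We write $\W(f) = f\W$, where $f$ always denotes a nonzero polynomial, with $f(0) \neq 0$ in the case $\W = W$. Every nonzero $A$-submodule of $\W$ has this form. Let $\rad(f)$ be the product of the distinct monic linear factors of $f$.

The following four statements are the main theorems of \cite{Buzaglo}.

\begin{thm}[Theorem \ref{thm:der}]\label{intro:der}
The derivations of an infinite-dimensional subalgebra $L \subseteq \W$ are the maps $\ad_w$ with $w$ in the normaliser $N_{\W}(L)$, and $H^1(L;L) \cong N_{\W}(L)/L$. The normaliser of $\W(f)$ is $\W(\rad(f))$.
\end{thm}

\begin{thm}[Theorem \ref{thm:ext}]\label{intro:ext}
For a one-dimensional $\W(f)$-module $M$, the dimension of $\Ext^1_{U(\W(f))}(M,\W(f))$ is $\deg(f) - \deg(\rad(f))$ if $M$ is trivial, one if $M \cong \W/\W(t-\xi)$ for a simple root $\xi$ of $f$, and zero otherwise. In the second case the non-split extension is $\W(\frac{f}{t-\xi})$.
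\end{thm}

\begin{thm}[Theorem \ref{thm:iso}]\label{intro:iso}
Every isomorphism between two subalgebras of finite codimension in $\W$ is the restriction of an automorphism of $\W$.
\end{thm}

\begin{thm}[Theorem \ref{thm:universal}]\label{intro:universal}
If $L$ has finite codimension in $\W$, then $\W$ is the universal completely non-split extension of $L$ (see Definition \ref{dfn:cns}).
\end{thm}

The original proof first finds the graded derivations of the algebras $t^nW_{\geq -1}$, by expanding a Lie relation of degree ten, and then passes to $\W(f)$ through associated graded derivations. General subalgebras are reached through the classification theorems of Petukhov--Sierra \cite{PetukhovSierra} and Bell--Buzaglo \cite{BellBuzaglo}. The universal property requires, in addition, Lie's theorem and the automorphism group of $\W$. We use none of these ingredients. Instead, we enlarge the module of coefficients to $V = \kk(t)\del$, where the answer no longer depends on $L$.

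\begin{thm}[Theorem \ref{thm:key}]\label{intro:key}
If $L$ is any infinite-dimensional subalgebra of $V$, then $H^1(L;V) = 0$.
\end{thm}

The idea is that multiplication by a suitable non-constant function $a$ can be written in terms of brackets with elements of $L$. Hence any derivation commutes with $a$ after an inner correction, and it must then vanish because $\kk(t)$ is algebraic over $\kk(a)$. Theorem \ref{intro:key} implies that a Lie algebra containing $L$ with finite codimension has a canonical homomorphism to $V$. What remains is to check that the vector fields produced in this way have no poles. In particular, Theorem \ref{intro:der} comes out for subalgebras of infinite codimension in $W$ as well, a case which \cite{Buzaglo} does not cover.

Several of the tools are borrowed. Recovering functions from alternating products of three adjoint operators is Razmyslov's method \cite{Razmyslov}; see \cite{PogudinRazmyslov} for an account. Passing from a derivation of vector fields to a derivation of functions is a standard strategy for Lie algebras which are modules over a ring; compare \cite{Grabowski,Skryabin}. From \cite{Buzaglo} we take the idea of restricting an extension to an ideal which acts trivially on the quotient, and we adapt the arguments given there for excluding poles. The closest result to Theorem \ref{intro:key} that we know is due to Mathieu \cite[Theorem A]{Mathieu}: for \emph{graded} $L$ of finite codimension in $W_{\geq -1}$, he derives $H^n(L;W) = 0$ for all $n$ from theorems of Goncharova and Feigin--Fuks. He uses the case $n = 1$ to extend embeddings and, at a later stage, uses Razmyslov's operators to reconstruct a curve. Our contribution is the direct proof of Theorem \ref{intro:key} for arbitrary $L$, and the resulting route to the other four theorems.

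Theorem \ref{intro:key} is proved in Section \ref{sec:key}, and Sections \ref{sec:der}--\ref{sec:universal} deduce Theorems \ref{intro:der}--\ref{intro:universal} in turn. Beyond elementary algebra, we only use the Wronskian criterion: elements of $\kk(t)$ are linearly dependent over $\kk$ if and only if their Wronskian vanishes.

\section{Derivations with values in rational vector fields}\label{sec:key}

We first set up notation for the Lie algebra in which all computations take place.

\begin{dfn}
Let $K = \kk(t)$ and $V = K\del$, with bracket $[p\del,q\del] = (pq' - p'q)\del$. For $x = p\del$ and $a \in K$, we write $x(a) = pa'$. If $L$ is a subalgebra of $V$, a \emph{derivation} $d \colon L \to V$ is a $\kk$-linear map such that $d[x,y] = [dx,y] + [x,dy]$ for all $x,y \in L$.
\end{dfn}

For $x,y \in V$ and $a \in K$, we have
\begin{equation}\label{eq:leibniz}
[x,ay] = a[x,y] + x(a)y, \qquad x(a)y = y(a)x,
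\end{equation}
and therefore
\begin{equation}\label{eq:product}
[x,ay] - [ax,y] = 2x(a)y.
\end{equation}

This section proves the following result.

\begin{thm}\label{thm:key}
Let $L$ be an infinite-dimensional subalgebra of $V$ and let $d \colon L \to V$ be a derivation. There is a unique $v \in V$ such that $dx = [v,x]$ for all $x \in L$.
\end{thm}

Uniqueness is part of our first lemma.

\begin{lem}\label{lem:centraliser}
Let $L$ be an infinite-dimensional subalgebra of $V$. Then $V$ has no nonzero finite-dimensional $L$-submodule. In particular, an element of $V$ is determined by its brackets with $L$.
\end{lem}
\begin{proof}
For $p \neq 0$ we have $[p\del,q\del] = p^2(q/p)'\del$. So the centraliser of a nonzero $v \in V$ is $\kk v$, and $[L,v]$ is infinite-dimensional.
\end{proof}

Existence rests on a classical identity, which underlies the construction in \cite{Razmyslov}. For $x_i = p_i\del \in V$, let $\Delta_{ijk}$ be the determinant whose rows are the $i$th, $j$th and $k$th derivatives of $(p_1,p_2,p_3)$. Thus $\Delta_{012}$ is the Wronskian. Put $\omega(x_1,x_2,x_3) = -2\Delta_{012} \in K$.

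\begin{lem}\label{lem:wronskian}
For all $x_1,x_2,x_3,u \in V$,
\begin{equation}\label{eq:wronskian}
[x_1,[[x_2,x_3],u]] + [x_2,[[x_3,x_1],u]] + [x_3,[[x_1,x_2],u]] = \omega(x_1,x_2,x_3)\,u.
\end{equation}
\end{lem}
\begin{proof}
Write $u = r\del$. For $p,q \in K$,
$$[p\del,[q\del,r\del]] = \big(pq\,r'' - p'q\,r' + (p'q' - pq'')\,r\big)\del.$$
Take $p = p_1$ and $q = p_2p_3' - p_2'p_3$, and sum over the cyclic permutations of the indices. Expanding determinants along the first row, we find
$$\sum pq = \Delta_{001}, \quad \sum p'q = \Delta_{101}, \quad \sum p'q' = \Delta_{102}, \quad \sum pq'' = \Delta_{003} + \Delta_{012}.$$
Determinants with a repeated row vanish, and $\Delta_{102} = -\Delta_{012}$. The total is $-2\Delta_{012}\,r\del$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Fix linearly independent $x_1,x_2 \in L$. By the Wronskian criterion, the linear map $\omega(x_1,x_2,-) \colon L \to K$ has two-dimensional kernel, so its image is infinite-dimensional. We may therefore choose $x_3 \in L$ such that $a = \omega(x_1,x_2,x_3)$ is not constant. By \eqref{eq:wronskian}, we have $aL \subseteq L$.

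Apply $d$ to \eqref{eq:wronskian}, with $u \in L$. On the left, the Leibniz rule replaces each of $x_1,x_2,x_3,u$ in turn by its image under $d$. Since \eqref{eq:wronskian} holds throughout $V$, it evaluates each of the four resulting expressions, and we get
$$d(au) = a\,du + bu, \qquad b = \omega(dx_1,x_2,x_3) + \omega(x_1,dx_2,x_3) + \omega(x_1,x_2,dx_3).$$
Let $v = (b/a')\del$. Then $v(a) = b$, so $[v,au] = a[v,u] + bu$ by \eqref{eq:leibniz}. Hence the derivation $D = d - \ad_v \colon L \to V$ is $\kk[a]$-linear. We show that $D = 0$.

Let $x \in L$ be nonzero, and put $c = x(a) \neq 0$. For $y \in L$, equation \eqref{eq:product} shows that $cy \in L$ and that
$$2D(cy) = \big([x,aDy] - [ax,Dy]\big) + \big([Dx,ay] - [aDx,y]\big) = 2c\,Dy + 2y(a)\,Dx,$$
where the last step also uses $(Dx)(a)\,y = y(a)\,Dx$. For $y = c^{n-1}x$ we have $y(a) = c^n$, so induction gives $D(c^nx) = (n+1)c^nDx$ for all $n \geq 0$. By $\kk[a]$-linearity,
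$$D\big(P(c)x\big) = \big(P(c) + cP'(c)\big)Dx$$
for every polynomial $P(T)$ with coefficients in $\kk[a]$, where $P' = dP/dT$. As $a$ is not constant, $c$ is algebraic over $\kk(a)$. Choose $P \neq 0$ of least degree with $P(c) = 0$. Then $cP'(c) \neq 0$, because the characteristic is zero, and so $Dx = 0$.
\end{proof}

\section{Derivations of infinite-dimensional subalgebras}\label{sec:der}

To return from $V$ to $\W$, we look at orders of vanishing.

\begin{ntt}
Let $X = \kk$ if $\W = W_{\geq -1}$, and $X = \kk \setminus \{0\}$ if $\W = W$. For $\xi \in X$ and nonzero $p \in K$, let $\ord_\xi(p\del)$ be the order of $p$ at $\xi$, which is negative at a pole. Thus $\W$ consists of the elements of $V$ with no pole in $X$.
\end{ntt}

Since $[(t-\xi)^m\del,(t-\xi)^n\del] = (n-m)(t-\xi)^{m+n-1}\del$, nonzero $x,y \in V$ satisfy
\begin{equation}\label{eq:order}
\ord_\xi[x,y] = \ord_\xi(x) + \ord_\xi(y) - 1 \quad \text{whenever } \ord_\xi(x) \neq \ord_\xi(y).
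\end{equation}

Recall that $H^1(L;L) = \Ext^1_{U(L)}(\kk,L) \cong \Der(L)/\Inn(L)$.

\begin{thm}\label{thm:der}
Let $L$ be an infinite-dimensional subalgebra of $\W$. Then $w \mapsto \ad_w$ is an isomorphism $N_{\W}(L) \to \Der(L)$, and so $H^1(L;L) \cong N_{\W}(L)/L$. In particular, $\Der(\W(f)) \cong \W(\rad(f))$ and
$$\dim H^1(\W(f);\W(f)) = \deg(f) - \deg(\rad(f)).$$
\end{thm}

The last sentence requires the normaliser of $\W(f)$.

\begin{lem}\label{lem:normaliser}
For $x \in \W$, the following are equivalent: $x$ normalises $\W(f)$; $x(f) \in fA$; $x \in \W(\rad(f))$.
\end{lem}
\begin{proof}
The first two conditions agree because $[x,fy] = f[x,y] + x(f)y$. If $x = p\del$, then $x(f)/f = p\sum_\xi n_\xi/(t-\xi)$, where $\xi$ runs over the roots of $f$ and $n_\xi$ is the multiplicity. This lies in $A$ exactly when $p$ vanishes at each root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
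By Theorem \ref{thm:key}, a derivation of $L$ equals $\ad_w$ for a unique $w \in V$. Suppose that $w$ has a pole at $\xi \in X$, and take a nonzero $x \in L$ of least order at $\xi$. By \eqref{eq:order}, the element $[w,x] \in L$ has smaller order, which is absurd. So $w \in N_{\W}(L)$. The assertions about $\W(f)$ now follow from Lemma \ref{lem:normaliser}.
\end{proof}

\begin{rem}
Section \ref{sec:key} applies unchanged to the function field $K$ of any irreducible curve, with $t \in K$ non-constant, and \eqref{eq:order} holds at any smooth point if orders are computed in a local parameter. So the proof above also gives $\Der(L) \cong N_{\W}(L)$ when $\W$ is the Lie algebra of vector fields on a smooth irreducible affine curve. The infinite-dimensional subalgebras of these \emph{Krichever--Novikov algebras} are described in \cite{BuzagloIngalls}.
\end{rem}

\section{Extensions of subalgebras of finite codimension}\label{sec:ext}

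The main result of this section deals with all finite-dimensional enlargements of $L$ at once, whether or not they split.

\begin{thm}\label{thm:map}
Let $L$ be a subalgebra of finite codimension in $\W$, and let $\overline{L}$ be a Lie algebra containing $L$ as a subalgebra of finite codimension. There is a unique Lie algebra homomorphism $\pi \colon \overline{L} \to \W$ which is the identity on $L$.
\end{thm}

We first construct $\pi$ with values in $V$.

\begin{prop}\label{prop:map}
Let $L$ be an infinite-dimensional subalgebra of $V$, and let $E$ be an $L$-module containing the adjoint module $L$ with finite codimension. There is a unique $L$-module map $\pi \colon E \to V$ which is the identity on $L$. If $E$ is a Lie algebra on which the subalgebra $L$ acts by the bracket, then $\pi$ is a Lie algebra homomorphism.
\end{prop}
\begin{proof}
The kernel $I$ of the action of $L$ on $E/L$ is an ideal of finite codimension in $L$, so it is infinite-dimensional. For $e \in E$, the map $u \mapsto u \cdot e$ is a derivation $I \to L \subseteq V$. By Theorem \ref{thm:key}, there is a unique $\pi(e) \in V$ with
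\begin{equation}\label{eq:pi}
u \cdot e = [u,\pi(e)] \quad \text{for all } u \in I.
\end{equation}
The map $\pi$ is linear and is the identity on $L$. Any $L$-module map which is the identity on $L$ satisfies \eqref{eq:pi}, so it must equal $\pi$. For $x \in L$ and $u \in I$,
$$[u,\pi(x \cdot e)] = x \cdot (u \cdot e) + [u,x] \cdot e = [x,[u,\pi(e)]] + [[u,x],\pi(e)] = [u,[x,\pi(e)]].$$
Lemma \ref{lem:centraliser}, applied to $I$, gives $\pi(x \cdot e) = [x,\pi(e)]$.

Now let $E$ be a Lie algebra. For $u \in I$ and $e_1,e_2 \in E$, apply the $L$-module map $\pi$ to the equation $[u,[e_1,e_2]] = [[u,e_1],e_2] + [e_1,[u,e_2]]$. Since $[u,e_i] = [u,\pi(e_i)]$ lies in $L$, we obtain
$$[u,\pi[e_1,e_2]] = [[u,\pi(e_1)],\pi(e_2)] + [\pi(e_1),[u,\pi(e_2)]] = [u,[\pi(e_1),\pi(e_2)]].$$
Hence $\pi[e_1,e_2] = [\pi(e_1),\pi(e_2)]$, again by Lemma \ref{lem:centraliser}.
\end{proof}

Next we rule out poles.

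\begin{lem}\label{lem:poles}
Let $L$ be a subalgebra of finite codimension in $\W$. A subalgebra $H \subseteq V$ which contains $L$ with finite codimension lies in $\W$.
\end{lem}
\begin{proof}
Fix $\xi \in X$, and let $S$ be the set of orders at $\xi$ of nonzero elements of $H$. Elements of distinct negative orders are linearly independent modulo $L$, so $S$ has a least element $m$. The elements $(t-\xi)^n\del \in \W$ with $n \geq 0$ and $n \notin S$ are also independent modulo $L$, so $S$ contains all large integers.

Suppose that $m < 0$, and put $r = 1 - m \geq 2$. By \eqref{eq:order}, if $n \in S$ and $n \neq m$, then $n - r \in S$. As $S$ is bounded below, repeated subtraction of $r$ from any element of $S$ must arrive at $m$. Thus $S$ lies in a single residue class modulo $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
Proposition \ref{prop:map} gives a homomorphism $\pi \colon \overline{L} \to V$, whose image lies in $\W$ by Lemma \ref{lem:poles}. It is unique, because a Lie algebra homomorphism which is the identity on $L$ is an $L$-module map.
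\end{proof}

The same two results compute the extensions by one-dimensional modules.

\begin{thm}\label{thm:ext}
Let $L$ be a subalgebra of finite codimension in $\W$, and let $M$ be a one-dimensional $L$-module. Then $\Ext^1_{U(L)}(M,L) \cong \Hom_L(M,\W/L)$. For $L = \W(f)$,
$$\dim \Ext^1_{U(L)}(M,L) = \begin{cases}
\deg(f) - \deg(\rad(f)) & \text{if } M \text{ is trivial,} \\
1 & \text{if } M \cong \W/\W(t-\xi) \text{ for a simple root } \xi \text{ of } f, \\
0 & \text{otherwise.}
\end{cases}$$
In the second case, the middle term of every non-split extension is $\W(\frac{f}{t-\xi})$, up to an isomorphism which is the identity on $L$.
\end{thm}
\begin{proof}
Pulling back $0 \to L \to V \to V/L \to 0$ gives the connecting map
$$\Hom_L(M,V/L) \to \Ext^1_{U(L)}(M,L).$$
It is injective, since $\Hom_L(M,V) = 0$ by Lemma \ref{lem:centraliser}. It is surjective, since an extension $E$ is the pullback along the map $E/L \to V/L$ induced by the map $\pi$ of Proposition \ref{prop:map}. A one-dimensional submodule of $V/L$ has the form $(L + \kk w)/L$, where $L + \kk w$ is a subalgebra. So it lies in $\W/L$ by Lemma \ref{lem:poles}, and the first assertion follows.

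Let $L = \W(f)$. The trivial module was handled in Theorem \ref{thm:der}, so assume that $M$ is nontrivial. The Chinese remainder theorem gives an isomorphism of $L$-modules
$$\W/L \cong \bigoplus_\xi Q_\xi, \qquad Q_\xi = \W/\W((t-\xi)^{n_\xi}),$$
where $\xi$ runs over the roots of $f$ and $n_\xi$ is the multiplicity. If $n_\xi \geq 2$, then $[L,\W] \subseteq \W(t-\xi)$, while $[L,\W(t-\xi)] \subseteq \W((t-\xi)^{n_\xi})$ by Lemma \ref{lem:normaliser}. So $L$ acts nilpotently on $Q_\xi$, and $\Hom_L(M,Q_\xi) = 0$.

If $n_\xi = 1$, then $Q_\xi$ is one-dimensional, and $p\del \in L$ acts on it by $-p'(\xi)$. The element $\frac{f^2}{t-\xi}\del \in L$ acts by $-f'(\xi)^2 \neq 0$ on $Q_\xi$, and by zero on $Q_\eta$ for every other simple root $\eta$. Hence the modules attached to simple roots are nontrivial and pairwise non-isomorphic, which gives the stated dimensions. Finally, the preimage in $\W$ of the summand $Q_\xi$ is $\W(\frac{f}{t-\xi})$, so this is the pullback along any nonzero map $M \to Q_\xi$.
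\end{proof}

\section{Isomorphisms of subalgebras}\label{sec:iso}

Isomorphisms now extend for formal reasons.

\begin{thm}\label{thm:iso}
Let $\varphi \colon L_1 \to L_2$ be an isomorphism between subalgebras of finite codimension in $\W$. There is a unique automorphism of $\W$ which restricts to $\varphi$.
\end{thm}
\begin{proof}
Regard $L_2$ as a subalgebra of a second copy of $\W$ by means of $\varphi^{-1}$. Theorem \ref{thm:map} then gives a unique endomorphism $\Phi$ of $\W$ which extends $\varphi$. In the same way, $\varphi^{-1}$ extends to an endomorphism $\Psi$. The composites $\Psi\Phi$ and $\Phi\Psi$ are the identity on $L_1$ and $L_2$ respectively, so both are the identity on $\W$, by the uniqueness in Theorem \ref{thm:map}.
\end{proof}

\section{The universal property}\label{sec:universal}

We recall the class of extensions introduced in \cite{Buzaglo}.

\begin{dfn}\label{dfn:cns}
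A \emph{completely non-split extension} of a Lie algebra $L$ is a Lie algebra $\overline{L}$ admitting a chain of subalgebras $L = L_0 \subseteq L_1 \subseteq \dots \subseteq L_n = \overline{L}$ such that, for each $i$, the $L_i$-module $L_{i+1}/L_i$ is finite-dimensional and irreducible, and $L_i$ has no $L_i$-module complement in $L_{i+1}$.
\end{dfn}

\begin{thm}\label{thm:universal}
Let $L$ be a subalgebra of finite codimension in $\W$. Then $\W$ is a completely non-split extension of $L$. Moreover, every completely non-split extension $\overline{L}$ of $L$ has a unique embedding in $\W$ which is the identity on $L$.
\end{thm}

The chain from $L$ to $\W$ is supplied by the next lemma. Its proof recovers the inclusions $\W(f) \subseteq L \subseteq \W(\rad(f))$ of \cite[Proposition 3.2.7]{PetukhovSierra}.

\begin{lem}\label{lem:step}
A proper subalgebra $L$ of finite codimension in $\W$ has codimension one in some subalgebra of $\W$.
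\end{lem}
\begin{proof}
The kernel $I$ of the action of $L$ on $\W/L$ has finite codimension in $\W$, so there is a nonzero $x$ with $x, tx \in I$. By \eqref{eq:product}, we have $2x(t)y = [x,ty] - [tx,y] \in L$ for all $y \in \W$. The ideal $J = \{a \in A \mid a\W \subseteq L\}$ is therefore nonzero. Write $J = fA$; here $f$ is not constant, as $L \neq \W$. For $z \in L$ and $y \in \W$,
$$z(f)y = [z,fy] - f[z,y] \in L.$$
Thus $z(f) \in fA$, and Lemma \ref{lem:normaliser} gives $L \subseteq \W(\rad(f))$.

Choose a root $\xi$ of $f$ and put $g = f/(t-\xi)$. Since $\rad(g)$ divides $\rad(f)$, the same lemma shows that $L$ normalises $\W(g)$. So $L + \W(g)$ is a subalgebra. It contains $L$ with codimension one, because $g \notin J$, while $\W(f) \subseteq L$ has codimension one in $\W(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Repeated use of Lemma \ref{lem:step} gives a chain from $L$ to $\W$ with one-dimensional quotients. No step splits, since a complement would be a one-dimensional submodule of $V$, contrary to Lemma \ref{lem:centraliser}.

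Now let $L = L_0 \subseteq \dots \subseteq L_n = \overline{L}$ be as in Definition \ref{dfn:cns}. By Theorem \ref{thm:map}, there is a unique homomorphism $\pi \colon \overline{L} \to \W$ which is the identity on $L$. Suppose that $\pi$ is injective on $L_i$, as it is for $i = 0$. Then $N = L_{i+1} \cap \ker(\pi)$ is an $L_i$-submodule of $L_{i+1}$ with $N \cap L_i = 0$. If $N$ were nonzero, it would map onto the irreducible module $L_{i+1}/L_i$, and so would be a complement to $L_i$. Hence $N = 0$, and by induction $\pi$ is injective.
\end{proof}

\end{document}
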